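\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={14.5cm,22cm}]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{basicsetup}[theorem]{Basic Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\shD}{\mathcal{D}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Severi degrees are not log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

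\section*{Introduction}

The Severi degree $N^{d,\delta}$ is the number of plane curves of degree $d$
with $\delta$ nodes, reducible or not, through $d(d+3)/2-\delta$ general
points. Any one of these numbers can be computed, by the recursion of Caporaso
and Harris \cite{CH} or by Mikhalkin's tropical correspondence \cite{Mi}. Much
is also known about two limits. For fixed $\delta$ and large $d$, the Severi
degree is a polynomial in $d$ \cite{FM}, governed by G\"ottsche's generating
function \cite{Go}, \cite{Tz}. For irreducible curves of fixed genus, and
especially of genus zero, the growth in $d$ was studied in \cite{DI} and
\cite{IKS}. Neither limit describes the shape of the whole sequence
\[
N^{d,0},\ N^{d,1},\ \ldots,\ N^{d,\binom d2}.
\]

In low degree this sequence is log-concave. Su, Xie and Yu \cite{SXY} have
recently conjectured log-concavity for the BPS invariants of a locally planar
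curve, which are the Euler obstructions of the Severi strata in its versal
deformation. They also point out that the multiplicities of these strata obey a
product rule compatible with log-concavity. This leads to the same question for
the classical Severi varieties: is $\delta\mapsto N^{d,\delta}$ log-concave for
every $d$? We have not seen this stated as a conjecture, and we know of no
earlier answer.

We show that the answer is no for all sufficiently large $d$. The reason is a
discontinuous change in the geometry of the curves being counted. Write
$\delta=\binom d2-h$, so that the curves pass through $2d+h$ points. For $h=0$
they are unions of lines. As $h$ grows, almost all of them consist at first of
lines, about $h$ conics, and little else. This persists until $h$ reaches
\[
\kappa\, d^{2/3}(\log d)^2,\qquad \kappa=0.01069\ldots .
\]
At that point about $94\%$ of the conics disappear, and a single component of
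genus about $0.94\,h$ takes their place. We determine $N^{d,\delta}$ up to a
factor $e^{o(h)}$ on both sides of the transition, for $h\to\infty$ with
$h\le d$. Well above the transition, the leading term of $\log N^{d,\delta}$ is
strictly \emph{convex}. See Theorems~\ref{thm:main}, \ref{thm:growth} and
\ref{thm:typical} for precise statements.

The proof has three steps.
\begin{enumerate}
\item Bound the number of irreducible curves of any degree and genus from above.
Tropically, this number is a sum of volumes indexed by weighted graphs. We use
the balancing condition to eliminate the weights along a spanning tree, and sum
freely over the other edges.
\item Show that this bound has the correct exponential order when the genus is
large compared to the degree, but small compared to its square. Here we choose
most edges at random and restore balancing along a path.
\item Sum over all ways of assembling irreducible curves into a curve of degree
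$d$. The sum is controlled by a function of one variable with two competing
local maxima.
\end{enumerate}

The results are stated in \S\ref{sec:results}, which needs no tropical geometry.
In \S\ref{sec:review} we review the two known facts about curve counts that we
use. \S\ref{sec:sketch} states the two key estimates, explains how they produce
a transition, and carries out the elementary parts of the argument.
\S\S\ref{sec:upper}--\ref{sec:comparison} then treat the three steps in turn,
and \S\ref{sec:remarks} contains some complements.

\medskip

The closest precedent we know concerns Hurwitz numbers. Chapuy, Louf and Walsh
\cite{CLW} studied possibly disconnected covers of $\PP^1$ of degree $n$ whose
number of simple branch points is proportional to $n$. They found that a
component of degree only $O(n/\log n)$ carries a positive proportion of the
branch points. Our large component, whose degree is smaller than its genus by a
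logarithmic factor, is the analogue for plane curves. Their argument uses
characters of the symmetric group, whereas ours rests on the floor diagrams of
Brugall\'e and Mikhalkin \cite{BM}, in the form given by Fomin and Mikhalkin
\cite{FM}. The optimization in step (3) is of the kind which describes the
sudden formation of a droplet in a supersaturated vapour, see \cite{BCK}.

\medskip

\emph{Notation:} We work over the complex numbers. The genus of an irreducible
curve is its geometric genus. We write $d$ for the degree of the whole curve and
$D$ for the degree of a component. Logarithms are natural, and $x\sim y$ means
$x/y\to1$.

\section{The counts and their growth}
\label{sec:results}

\subsection{Severi degrees and excess}

\begin{basicsetup}
\label{setup1}
For $d\ge1$ and $0\le\delta\le\binom d2$, let $N^{d,\delta}$ be the number of
reduced curves of degree $d$ in $\PP^2$ which have $\delta$ nodes and no other
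singularities, and which pass through $d(d+3)/2-\delta$ general points. It is a
positive integer. We call $h=\binom d2-\delta$ the \emph{excess} of such a
curve. The number of points is then $2d+h$.

By B\'ezout's theorem, excess is additive over irreducible components. An
irreducible nodal curve of degree $D$ and genus $g$ has excess $m=D+g-1$. Thus
the components of excess $0$ are the lines, and those of excess $1$ are the
conics. Suppressing $d$ from the notation, we put
\begin{equation}
\label{eq:bh}
S_h:=N^{d,\binom d2-h},\qquad
b_h:=\frac{S_h/(2d+h)!}{S_0/(2d)!}.
\end{equation}
Here $S_0=(2d)!/(2^dd!)$ is the number of ways of joining $2d$ points in pairs.
\end{basicsetup}

\begin{example}
For $d=3,4,5$ the sequences $(N^{d,\delta})_\delta$ are
\begin{gather*}
1,\ 12,\ 21,\ 15;\qquad\quad 1,\ 27,\ 225,\ 675,\ 666,\ 378,\ 105;\\
1,\ 48,\ 882,\ 7915,\ 36975,\ 90027,\ 109781,\ 65949,\ 26136,\ 6930,\ 945.
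\end{gather*}
All three are log-concave: the square of each interior term is at least the
product of its two neighbours. \qed
\end{example}

This pattern does not continue.

\begin{theorem}
\label{thm:main}
For all sufficiently large $d$, the sequence $(N^{d,\delta})_\delta$ is not
log-concave. More precisely, for each $\epsilon>0$ there is a constant $C>0$
with the following property. If $d$ is sufficiently large, then every interval
\[
[H,(1+\epsilon)H]\subseteq[\,Cd^{2/3}(\log d)^2,\ d\,]
\]
contains an integer $h$ with $S_h^2<S_{h-1}S_{h+1}$.
\end{theorem}

We deduce this in \S\ref{sec:deduction} from the asymptotic formula which we
state next.

\subsection{The two phases}

\begin{basicsetup}
\label{setup2}
We consider a sequence of pairs $(d,h)$ with $h\le d$ and $h\to\infty$, such
that
\[
\xi:=\lim\frac{h}{d^{2/3}(\log d)^2}\in[0,\infty]
\]
exists. Set
\begin{equation}
\label{eq:sigmagamma}
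\Lambda:=\max\Bigl\{\log\frac{h^2}{d},\ \frac{\log d}{5}\Bigr\},\qquad
\sigma:=\frac{e\,d^2}{30\,h},\qquad
\gamma:=\frac{72\pi^2h^2}{e^2\Lambda^6}.
\end{equation}
If $\xi>0$, then eventually $\Lambda=\log(h^2/d)$. The second entry in the
maximum only serves to keep $\Lambda$ of order $\log d$ when $h$ is small.

Let $\beta_*=0.9404\ldots$ be the solution of $1-\beta=e^{-3\beta}$ in $(0,1)$,
and set
\[
K:=10\cdot54^3\pi^2,\qquad
\kappa:=\bigl(K\beta_*^2(1-\beta_*)\bigr)^{-1/3}=0.01069\ldots .
\]
We define $\beta(\xi)$ as follows. For $\xi<\kappa$ it is $0$. For
$\kappa\le\xi<\infty$ it is the unique solution in $[\beta_*,1)$ of
\begin{equation}
\label{eq:cubic}
K\xi^3\beta^2(1-\beta)=1.
\end{equation}
Finally $\beta(\infty)=1$. Thus $\beta(\xi)$ jumps from $0$ to $\beta_*$ at
$\xi=\kappa$.
\end{basicsetup}

\begin{theorem}
\label{thm:growth}
In Basic Setup~\ref{setup2}, with $\beta=\beta(\xi)$, we have
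\[
b_h^{1/h}\sim
\begin{cases}
\sigma&\text{if }\xi\le\kappa,\\
\beta^2e^{3(1-\beta)}\,\gamma&\text{if }\xi\ge\kappa.
\end{cases}
\]
\end{theorem}

The number $\beta(\xi)$ is the share of the excess carried by one large
component:

\begin{theorem}
\label{thm:typical}
In Basic Setup~\ref{setup2}, suppose $\xi\ne\kappa$ and write
$\beta=\beta(\xi)$. Choose uniformly at random one of the $S_h$ nodal curves of
degree $d$ and excess $h$ through $2d+h$ general points. With probability
tending to $1$, the following hold.
\begin{enumerate}
\item The curve has $(1-\beta+o(1))h$ components which are conics.
\item If $\xi>\kappa$, it has a component of genus $(\beta+o(1))h$ and of degree
\[
(6\beta+o(1))\,\frac{h}{\log(h^2/d)}.
\]
\end{enumerate}
In particular, the remaining components have total excess $o(h)$.
\end{theorem}

The proofs of these two theorems are completed in \S\ref{sec:comparison}.

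\begin{example}
Take $h=\lfloor d^\theta\rfloor$ with $0<\theta\le1$. The factor $(2d+h)!/(2d)!$
lies between $(2d)^h$ and $(3d)^h$, so Theorem~\ref{thm:growth} gives
\[
(S_h/S_0)^{1/h}=d^{\,\max\{3-\theta,\ 1+2\theta\}+o(1)}.
\]
The exponent falls from $3$ to $7/3$ and then climbs back to $3$. For a
log-concave sequence, the left-hand side would be non-increasing in $h$. This
already gives the first assertion of Theorem~\ref{thm:main}. \qed
\end{example}

\section{Preliminaries}
\label{sec:review}

\subsection{Reducible curves}

Let $N_{D,g}$ be the number of irreducible nodal plane curves of degree $D$ and
genus $g$ through $3D+g-1$ general points. It is zero if $g>\binom{D-1}{2}$.
With $m=D+g-1$, we put
\[
\omega(D,m):=\frac{N_{D,g}}{(2D+m)!}.
\]
For instance, $\omega(1,0)=1/2$ and $\omega(2,1)=1/120$.

Giving a curve counted by $S_h$ amounts to partitioning the $2d+h$ points into
blocks and giving an irreducible nodal curve through each block. A curve of
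degree $D$ and excess $m$ takes a block of size $2D+m$, and the degrees must sum
to $d$. This is the standard relation between the reducible and irreducible
counts, see \cite{FM}, \S1. Separating off the lines, it reads
\begin{equation}
\label{eq:expansion}
b_h=\sum_{(k_{D,m})}\frac{2^Md!}{(d-M)!}
\prod_{D,m}\frac{\omega(D,m)^{k_{D,m}}}{k_{D,m}!}.
\end{equation}
The sum is over families of non-negative integers $k_{D,m}$, indexed by
$2\le D\le m+1$, such that $\sum mk_{D,m}=h$ and $M:=\sum Dk_{D,m}\le d$. A term
of the sum, divided by $b_h$, is the proportion of curves having exactly
$k_{D,m}$ components of degree $D$ and excess $m$ for each such pair $(D,m)$.

\subsection{Floor diagrams}

\begin{definition}
A \emph{floor diagram} $\shD$ of degree $D$ and genus $g$ is a connected graph
on the vertices $1,\ldots,D$, with $m=D+g-1$ edges. Multiple edges are allowed.
Each edge $a$ is directed from a vertex $i$ to a vertex $j>i$ and has a positive
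integer \emph{weight} $w(a)$. Its \emph{length} is $\ell(a)=j-i$. We require for
each vertex $v$ that
\[
s_v:=1-\sum_{a\text{ leaving }v}w(a)+\sum_{a\text{ entering }v}w(a)\ \ge\ 0.
\]
Note that $\sum_vs_v=D$. We write $\Aut\shD$ for the group of permutations of
the edges which preserve endpoints and weights.

Now subdivide each edge by a midpoint, and attach to each $v$ a further $s_v$
outgoing edges, each ending at a new vertex. A \emph{marking} of $\shD$ is a
total order on the resulting $2D+m$ vertices which extends the order on
$1,\ldots,D$ and increases along every edge. Let $\nu(\shD)$ be the number of
markings up to $\Aut\shD$ and up to permutations of the $s_v$ new vertices
attached to each $v$.
\end{definition}

\begin{theorem}[\cite{BM}; \cite{FM}, Thm.~1.6]
\label{thm:floor}
We have
\[
N_{D,g}=\sum_{\shD}\nu(\shD)\prod_aw(a)^2,
\]
where $\shD$ runs over the floor diagrams of degree $D$ and genus $g$.
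\end{theorem}

It is convenient to replace the count of markings by a volume. Put
\begin{equation}
\label{eq:V}
V(\shD):=\int_{0<y_1<\cdots<y_D<1}\ \prod_{a:\,i\to j}w(a)^2(y_j-y_i)\,
\prod_v\frac{(1-y_v)^{s_v}}{s_v!}\,dy.
\end{equation}

\begin{corollary}
\label{cor:volume}
$\omega(D,m)=\sum_{\shD}V(\shD)/|\Aut\shD|$.
\end{corollary}

\begin{proof}
The group by which we divide has order $|\Aut\shD|\prod_vs_v!$ and acts freely
on markings. The number of markings is $(2D+m)!$ times the volume of the set of
maps from the $2D+m$ vertices to $[0,1]$ which satisfy the required
inequalities. Integrating over the positions of the midpoints and of the new
end vertices, and applying Theorem~\ref{thm:floor}, gives the formula.
\end{proof}

For $1\le k<D$, let $f_k$ be the total weight of the edges $i\to j$ with
$i\le k<j$. We say that these edges \emph{cross the $k$-th gap}. By the
definition of $s_v$,
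\begin{equation}
\label{eq:flow}
f_k=k-\sum_{v\le k}s_v,\qquad\text{and hence}\qquad
\sum_aw(a)\ell(a)=\sum_kf_k\le\frac{D^2}{2}.
\end{equation}

\section{Outline and first steps of the proofs}
\label{sec:sketch}

\subsection{The two key estimates}

Put
\[
c_0:=\frac{\pi^2e^4}{648},\qquad\text{so that}\qquad
\gamma=c_0h^2\Bigl(\frac{6}{e\Lambda}\Bigr)^6.
\]

\begin{proposition}
\label{prop:upper}
For all $D\ge2$ and $g\ge0$, with $m=D+g-1$,
\[
\omega(D,m)\le\Bigl(\frac{c_0D^6}{m^4}\Bigr)^{g}\,
\bigl(1500\,(1+\log m)\bigr)^{D-1}.
\]
\end{proposition}

\begin{proposition}
\label{prop:lower}
Suppose that $g/D\to\infty$ and $g/D^2\to0$. Then, with $m=D+g-1$,
\[
\omega(D,m)\ge\Bigl(\frac{(c_0-o(1))D^6}{g^4}\Bigr)^{g}.
\]
\end{proposition}

These are proved in \S\ref{sec:upper} and \S\ref{sec:lower} respectively.

Let us indicate informally how they lead to a transition. In
\eqref{eq:expansion}, a component of degree $D$ and excess $m$ carries a weight
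of about $(2d)^D\omega(D,m)$. A conic has weight $d^2/30$, so $\alpha h$ conics
contribute about $(\sigma/\alpha)^{\alpha h}$. For a component of excess
$m=\beta h$, the two propositions give a weight of about
$(c_0D^6/m^4)^me^{-\Lambda D}$. This is largest at $D=6m/\Lambda$, where it
equals $(\beta^2\gamma)^m$. The weight per unit of excess therefore decreases as
conics are added, but increases as the large component grows. The next lemma
settles the competition between the two.

\subsection{The optimization problem}

In Basic Setup~\ref{setup2}, put $\tau:=\max\{\sigma,\gamma\}$. We have
$\frac15\log d\le\Lambda\le\log d$, and $\Lambda\sim\frac13\log d$ if
$0<\xi<\infty$. As $2160\cdot3^6\pi^2=K$, it follows that
\begin{equation}
\label{eq:ratio}
\frac{\sigma}{\gamma}=\frac{e^3d^2\Lambda^6}{2160\,\pi^2h^3}
\longrightarrow\frac{e^3}{K\xi^3}\in[0,\infty].
\end{equation}
So the limits $\bar\sigma:=\lim\sigma/\tau$ and $\bar\gamma:=\lim\gamma/\tau$
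exist, and the larger of them is $1$. For $\alpha,\beta\ge0$ with
$\alpha+\beta\le1$, define
\[
\Psi(\alpha,\beta):=(\bar\sigma/\alpha)^{\alpha}\,(\bar\gamma\beta^2)^{1-\alpha},
\]
where a factor with exponent $0$ is always taken to be $1$.

\begin{lemma}
\label{lem:optimization}
The function $\Psi$ attains its maximum $\Psi_{\max}$ at
$(1-\beta(\xi),\beta(\xi))$, and nowhere else if $\xi\ne\kappa$. We have
$\Psi_{\max}=\bar\sigma$ for $\xi\le\kappa$, and
$\Psi_{\max}=\beta(\xi)^2e^{3(1-\beta(\xi))}\bar\gamma$ for $\xi\ge\kappa$. In
all cases $\Psi_{\max}>0$.
\end{lemma}

\begin{proof}
If $\xi=0$, then $(\bar\sigma,\bar\gamma)=(1,0)$, and $\Psi$ vanishes except at
$(1,0)$. If $\xi=\infty$, then $(\bar\sigma,\bar\gamma)=(0,1)$, so $\Psi$
vanishes for $\alpha>0$, while $\Psi(0,\beta)=\beta^2$. The lemma holds in both
cases.

Suppose $0<\xi<\infty$, so that $\bar\sigma,\bar\gamma>0$. For $\alpha<1$, the
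function $\Psi$ is strictly increasing in $\beta$. We may therefore restrict to
$\alpha=1-\beta$. With $R=\log(\bar\sigma/\bar\gamma)=3-\log(K\xi^3)$, we have
$\Psi(1-\beta,\beta)=\bar\gamma e^{\psi(\beta)}$, where
\begin{align*}
\psi(\beta)&=(1-\beta)\bigl(R-\log(1-\beta)\bigr)+2\beta\log\beta,\\
\psi'(\beta)&=\log\bigl(K\xi^3\beta^2(1-\beta)\bigr).
\end{align*}
The function $\beta^2(1-\beta)$ increases on $[0,2/3]$ and decreases on
$[2/3,1]$. If \eqref{eq:cubic} has no solution in $(2/3,1)$, then $\xi<\kappa$
and $\psi$ is strictly decreasing, as required. Otherwise let $\beta_+$ be that
solution. The local maxima of $\psi$ are then $0$ and $\beta_+$. Substituting
$R=3+\log(\beta_+^2(1-\beta_+))$ gives
\[
\psi(\beta_+)=3(1-\beta_+)+2\log\beta_+,\qquad
\psi(\beta_+)-\psi(0)=-3\beta_+-\log(1-\beta_+).
\]
The last expression is a strictly convex function of $\beta_+$ vanishing at $0$
and $\beta_*$, so it has the sign of $\beta_+-\beta_*$. Finally, $\beta_+$ is
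strictly increasing in $\xi$ and equals $\beta_*$ at $\xi=\kappa$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}, given Theorem~\ref{thm:growth}}
\label{sec:deduction}

It suffices to prove the second assertion. Suppose it fails for some $\epsilon$.
Then there is a sequence of pairs $(d,H)$ with $d\to\infty$,
$(1+\epsilon)H\le d$ and $H/(d^{2/3}(\log d)^2)\to\infty$, such that $\log S_h$
is concave on the integers in $[H,(1+\epsilon)H]$.

Put $k=\lfloor\epsilon H/3\rfloor$ and $h_i=\lceil H\rceil+ik$ for $i=0,1,2$.
Eventually these integers lie in the interval. The three corresponding values
of $\Lambda$ are all asymptotic to $\Lambda_0:=\log(H^2/d)$. Hence
Theorem~\ref{thm:growth} with $\xi=\infty$ gives
\[
\log b_{h_i}=2h_i\log h_i+h_i\log\frac{72\pi^2}{e^2\Lambda_0^6}+o(H).
\]
The second derivative of $x\log x$ is at least $1/h_2$ on $[h_0,h_2]$. Therefore
\begin{equation}
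\label{eq:seconddifference}
\log b_{h_0}-2\log b_{h_1}+\log b_{h_2}\ \ge\ \frac{2k^2}{h_2}-o(H),
\end{equation}
which is eventually positive. Since $\log(2d+h)!$ is convex in $h$, it follows
from \eqref{eq:bh} that $S_{h_1}^2<S_{h_0}S_{h_2}$. This contradicts concavity.
\qed

\section{Irreducible curves: the upper bound}
\label{sec:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
\textbf{Step 1. Encoding a floor diagram.}
Choose a spanning tree in each floor diagram $\shD$, and record:
\begin{enumerate}
\item the numbers $s_1,\ldots,s_D$;
\item the spanning tree, as a tree on $\{1,\ldots,D\}$ \emph{without} weights;
\item the multiset of triples $(i,j,w)$ describing the other $g$ edges.
\end{enumerate}
These data determine $\shD$. Indeed, (1) and (3) prescribe the net outgoing
weight of the tree at each vertex, and its weights are then recovered by
removing leaves one at a time. Moreover, $|\Aut\shD|$ is at least the product of
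the factorials of the multiplicities in (3).

Let $t>0$. By \eqref{eq:flow}, the integrand in \eqref{eq:V} does not decrease
if we multiply it by $e^{tD^2/2}\prod_ae^{-tw(a)\ell(a)}$. Having done so, we fix
$y$ and sum over the three kinds of data separately. We shall use twice that
\begin{equation}
\label{eq:telescoping}
\sum_{i=1}^{D-\ell}(y_{i+\ell}-y_i)\le\ell,
\end{equation}
which holds because each interval $[y_k,y_{k+1}]$ is counted at most $\ell$
times.

\medskip

\textbf{Step 2. The three sums.}
The data (1) contribute at most
\[
\sum_{s_1+\cdots+s_D=D}\ \prod_v\frac1{s_v!}=\frac{D^D}{D!}\le e^D.
\]

For a tree edge we use $w^2e^{-tw\ell}\le(t\ell)^{-2}$, a bound independent of
$w$. Put
\[
\rho_v:=\sum_{v'\ne v}\frac{|y_v-y_{v'}|}{(v-v')^2},\qquad L:=1+\log m.
\]
By \eqref{eq:telescoping} and $D-1\le m$, we have
$\sum_v\rho_v\le2\sum_{\ell<D}1/\ell\le2L$. A tree rooted at the vertex $1$ is
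determined by the parents of the other vertices. So by the inequality of
arithmetic and geometric means, the data (2) contribute at most
\[
t^{-2(D-1)}\prod_{v=2}^D\rho_v\le\Bigl(\frac{2L}{t^2(D-1)}\Bigr)^{D-1}.
\]

For a single edge outside the tree, \eqref{eq:telescoping} and
Lemma~\ref{lem:sum} give
\begin{equation}
\label{eq:edgesum}
\sum_{i<j}\sum_{w\ge1}w^2(y_j-y_i)e^{-tw(j-i)}
\le\sum_{\ell,w\ge1}\ell w^2e^{-tw\ell}
\le\sum_{\ell\ge1}\frac{2\ell}{(t\ell)^3}=\frac{\pi^2}{3t^3}.
\end{equation}
By the multinomial theorem, the data (3), together with the factor
$1/|\Aut\shD|$, contribute at most $(\pi^2/3t^3)^g/g!$.

None of these bounds depends on $y$, and the domain of integration has volume
$1/D!$. Corollary~\ref{cor:volume} thus yields
\begin{equation}
\label{eq:rawbound}
\omega(D,m)\le e^{tD^2/2}\cdot\frac{e^D}{D!}\cdot
\Bigl(\frac{2L}{t^2(D-1)}\Bigr)^{D-1}\cdot
\frac1{g!}\Bigl(\frac{\pi^2}{3t^3}\Bigr)^g.
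\end{equation}

\medskip

\textbf{Step 3. The choice of $t$.}
Take $t=6m/D^2$. Then $e^{tD^2/2}=e^{3m}$, and since $m\ge D-1\ge D/2$,
\[
\frac{\pi^2}{3t^3}=\frac{\pi^2D^6}{648\,m^3},\qquad
\frac{2L}{t^2(D-1)}=\frac{LD^4}{18\,m^2(D-1)}\le\frac{LD}{2}.
\]
Also $1/g!\le e^m/m^g$ and $e^{4m}=e^{4g}e^{4(D-1)}$. So \eqref{eq:rawbound}
becomes
\[
\omega(D,m)\le\Bigl(\frac{c_0D^6}{m^4}\Bigr)^g
\Bigl(\frac{e^4L}{2}\Bigr)^{D-1}\frac{e^DD^{D-1}}{D!}.
\]
The last factor is at most $e^{2D}\le e^{4(D-1)}$, and $e^8/2<1500$.
\end{proof}

\begin{remark}
The middle sum in \eqref{eq:edgesum} is the quasimodular form $DG_2$ of
G\"ottsche's generating function \cite{Go}, evaluated at $e^{-t}$. The factor
$\pi^2$ in Theorem~\ref{thm:growth} comes from its behaviour as $t\to0$.
\end{remark}

\section{Irreducible curves: the lower bound}
\label{sec:lower}

We now reverse the argument of \S\ref{sec:upper}. The spanning tree will be the
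path $1\to2\to\cdots\to D$, and the other $g$ edges will be random. We must
ensure that the weights forced on the path are positive and not too small. This
imposes about $D$ conditions. As $D=o(g)$, we can afford to lose a constant
factor for each of them.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The hypotheses imply $D\to\infty$. Fix an integer $r\ge4$ and put $\eta=1/r$.
Implied constants may depend on $r$, which we let tend to infinity only at the
end.

\medskip

\textbf{Step 1. A family of floor diagrams.}
Put $q=\lfloor D/r\rfloor$ and $p=D-q$, and set
\[
s_v=0\quad(v\le p),\qquad s_v=r\quad(p<v<D),\qquad s_D=D-r(q-1).
\]
Then $\sum s_v=D$ and $r\le s_D<2r$. Define $f_k$ by the first formula in
\eqref{eq:flow}. We have $f_k=k$ for $k\le p$, and
$f_k=\sum_{v>k}(s_v-1)\ge D-k$ for $k\ge p$.

Let $\shE$ be the set of triples $(i,j,w)$ with $1\le i<j\le p$, $j-i\le r$ and
$w\ge1$, viewed as weighted edges. For a finite tuple of elements of $\shE$, let
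$F_k$ be the total weight of those crossing the $k$-th gap. Thus $F_k=0$ for
$k\ge p$. Call the tuple \emph{admissible} if
\begin{equation}
\label{eq:admissible}
F_k\le(1-\eta/2)k\qquad\text{for }1\le k<p.
\end{equation}
Given an admissible $g$-tuple, add for each $k<D$ a \emph{path edge} $k\to k+1$
of weight $f_k-F_k$. This weight is an integer, which is at least $\eta k/2$ for
$k<p$ and at least $D-k$ for $k\ge p$. We obtain a floor diagram $\shD$ of
degree $D$ and genus $g$ with the prescribed numbers $s_v$.

By Corollary~\ref{cor:volume}, $m!\,\omega(D,m)$ is the sum of $V$ over floor
diagrams with edges numbered by $1,\ldots,m$. Given an admissible tuple, there
are $m!/g!$ ways of assigning numbers to the path edges; the other edges take
the remaining numbers in order. A given numbered diagram arises in this way at
most $\binom m{D-1}=e^{o(g)}$ times. Hence
\begin{equation}
\label{eq:tuples}
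\omega(D,m)\ge\frac{e^{-o(g)}}{g!}\sum_{\text{admissible $g$-tuples}}V(\shD).
\end{equation}

\medskip

\textbf{Step 2. Estimating $V(\shD)$.}
Put
\[
\bar y_v:=\frac{v(v-1)}{D(D+1)}\quad(1\le v\le D+1),\qquad
u_v:=\bar y_{v+1}-\bar y_v=\frac{2v}{D(D+1)}.
\]
We restrict the integral \eqref{eq:V} to the box
$\bar y_v<y_v<\bar y_v+\eta u_v$, $1\le v\le D$. On this box,
\[
y_j-y_i\ge(1-\eta)(\bar y_j-\bar y_i)\quad(i<j),\qquad
1-y_v\ge(1-\eta)\frac{D+1-v}{D}.
\]
The volume of the box is $\eta^D\prod_vu_v\ge D^{-D}e^{-O(D)}$. The path edges
contribute at least
\[
\bigl((\eta/2)^D(p-1)!\,q!\bigr)^2\prod_{k<D}(1-\eta)u_k\ \ge\ D^De^{-O(D)}.
\]
The product over the vertices is at least
\[
\bigl((1-\eta)^q\,q!/D^q\bigr)^{2r}\big/\bigl((2r)!\bigr)^q\ \ge\ e^{-O(D)}.
\]
The powers of $D$ cancel, and we are left with
\begin{equation}
\label{eq:Vlower}
V(\shD)\ge e^{-O(D)}(1-\eta)^g\prod_{(i,j,w)}w^2(\bar y_j-\bar y_i),
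\end{equation}
the product being over the $g$ entries of the tuple.

\medskip

\textbf{Step 3. A random edge.}
Put $t:=6(1+3\eta)g/p^2$, which tends to $0$. Choose $(i,j,w)\in\shE$ with
probability
\[
Z^{-1}w^2(\bar y_j-\bar y_i)\,e^{-tw(j-i)},
\]
where $Z$ is the normalizing constant. For fixed $\ell\le r$ and a fixed
positive integer $n$,
\[
\sum_{i=1}^{p-\ell}(\bar y_{i+\ell}-\bar y_i)\sim\frac{\ell p^2}{D^2},\qquad
\sum_{w\ge1}w^ne^{-tw\ell}\sim\frac{n!}{(t\ell)^{n+1}}.
\]
So with $\zeta_r:=\sum_{\ell\le r}\ell^{-2}$ and $A:=tw(j-i)$, we get
\begin{equation}
\label{eq:Z}
Z\sim\frac{2\zeta_r\,p^2}{t^3D^2},\qquad \EE A\to3,\qquad\EE A^2\to12.
\end{equation}

Next, $\bar y_{i+\ell}-\bar y_i\le\ell(2i+\ell-1)/D^2$. The sum of $2i+\ell-1$
over all $i\ge1$ with $i\le k<i+\ell$ equals $2k\ell$ if $\ell\le k$, and equals
$k(k+\ell)\le2k\ell$ if $\ell>k$. Hence the expected weight that our random edge
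carries across the $k$-th gap is at most
\begin{equation}
\label{eq:meanflow}
\frac{1+o(1)}{Z}\sum_{\ell\le r}\frac{2k\ell^2}{D^2}\cdot\frac{6}{(t\ell)^4}
=(1+o(1))\frac{6k}{tp^2}=\frac{(1+o(1))\,k}{(1+3\eta)\,g},
\end{equation}
uniformly in $k$.

\medskip

\textbf{Step 4. The probability of admissibility.}
Let $P_n$ be the probability that $n$ independent random edges form an
admissible tuple. It is non-increasing in $n$.

Suppose first that the number of edges is itself random, with the Poisson
distribution of mean $(1+\eta)g$. Since $\eta<1/3$, we have
$(1+\eta)/(1+3\eta)<1-\eta$. So by \eqref{eq:meanflow}, eventually
$\EE F_k\le(1-\eta)k$ for all $k$. By Markov's inequality, each of the
conditions \eqref{eq:admissible} then holds with probability at least
\[
1-\frac{1-\eta}{1-\eta/2}\ge\frac\eta2.
\]
The multiplicities with which the elements of $\shE$ occur are independent
Poisson variables, and each condition is a decreasing event in them. By Harris'
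inequality (Lemma~\ref{lem:harris}), all the conditions hold with probability at
least $(\eta/2)^D$.

By Lemma~\ref{lem:tails},~(1), the probability of having fewer than $g$ edges is
at most $e^{-cg}$, for some $c=c(r)>0$. Thus $P_g\ge(\eta/2)^D-e^{-cg}$.

Now take exactly $g$ independent edges, and let $A_1,\ldots,A_g$ be the
corresponding values of $A$. By \eqref{eq:Z} and Lemma~\ref{lem:tails},~(2), the
event $\sum A_i<(3-\eta)g$ also has probability exponentially small in $g$. As
$g/D\to\infty$, both error terms are negligible compared to $(\eta/2)^D$. We
conclude that eventually
\begin{equation}
\label{eq:good}
\Prob\Bigl(\text{the $g$-tuple is admissible and }\sum A_i\ge(3-\eta)g\Bigr)
\ge\tfrac12(\eta/2)^D.
\end{equation}

\medskip

\textbf{Step 5. Conclusion.}
The product in \eqref{eq:Vlower} equals $Z^ge^{\sum A_i}$ times the probability
of the tuple. So \eqref{eq:tuples}, \eqref{eq:Vlower} and \eqref{eq:good} give
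\[
\omega(D,m)\ge e^{-o(g)}\,\frac{\bigl((1-\eta)e^{3-\eta}Z\bigr)^g}{g!}.
\]
Using \eqref{eq:Z}, the definition of $t$, Stirling's formula and
$p/D\to1-\eta$, we obtain
\[
\liminf\ \frac{g^4}{D^6}\,\omega(D,m)^{1/g}\ \ge\
\frac{(1-\eta)^9e^{4-\eta}\zeta_r}{108\,(1+3\eta)^3}.
\]
As $r\to\infty$, the right-hand side tends to $e^4\pi^2/648=c_0$.
\end{proof}

\section{Comparison of contributions}
\label{sec:comparison}

Throughout this section we are in Basic Setup~\ref{setup2}, and $d$ is assumed
large. We write
\[
T(D,m):=(2d)^D\omega(D,m),
\]
so that $T(2,1)=d^2/30$. Since $\Lambda\le\log d$, there is an absolute constant
$c>0$ such that
\begin{equation}
\label{eq:tau}
\tau\ge(\sigma^2\gamma)^{1/3}\ge\frac{c\,d^{4/3}}{(\log d)^2},\qquad
\tau\ge\gamma\ge\frac{c\,h^2}{(\log d)^6}.
\end{equation}

\subsection{The weight of one component}

Put $\chi(z):=(z/6)^6e^{6-z}$ for $z\ge0$, and $\chi(\infty):=0$. Then
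$\chi\le1$, with equality only at $z=6$.

\begin{lemma}
\label{lem:component}
Fix $\epsilon>0$, and put $Y:=3000\,d\,(1+\log d)$. For $d$ sufficiently large,
the following hold whenever $2\le m\le h$ and $2\le D\le m+1$.
\begin{enumerate}
\item If $m\le\sqrt d$, then $T(D,m)\le2d\,Y^m$.
\item If $m>\sqrt d$, then
\[
T(D,m)^{1/m}\le\max\Bigl\{\epsilon\tau,\ \
\gamma\,\frac{m^2}{h^2}\,\bigl(\chi(\Lambda D/m)+\epsilon\bigr)\Bigr\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X:=c_0D^6/m^4$ and $g:=m+1-D$. As $m\le d$, Proposition~\ref{prop:upper}
gives
\begin{equation}
\label{eq:XY}
T(D,m)\le2d\,X^gY^{D-1},\qquad g+(D-1)=m.
\end{equation}
Since $c_0<1$ and $D\le2m$, we have $X\le64m^2$. For $m\le\sqrt d$ this is at
most $Y$, which proves (1).

Let $m>\sqrt d$. By \eqref{eq:tau}, we have $Y\le\epsilon\tau/2$. If also
$X\le\epsilon\tau/2$, then $T(D,m)\le2d(\epsilon\tau/2)^m\le(\epsilon\tau)^m$.
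If instead $X>\epsilon\tau/2$, then \eqref{eq:tau} gives
\[
\log\frac XY\ \ge\ \max\Bigl\{\log\frac{h^2}{d},\ \frac{\log d}{3}\Bigr\}
-O(\log\log d)\ \ge\ \lambda\Lambda,
\]
where $\lambda\le1$ depends only on $d$ and $\epsilon$, and $\lambda\to1$ as
$d\to\infty$. Put $z=\Lambda D/m$. Then
\begin{equation}
\label{eq:X}
X=\frac{c_0m^2z^6}{\Lambda^6}=\gamma\,\frac{m^2}{h^2}\Bigl(\frac z6\Bigr)^6e^6.
\end{equation}
Using $e^{\lambda\Lambda}\le d$, we get from \eqref{eq:XY} that
\[
T(D,m)\le2d\,X^me^{-\lambda\Lambda(D-1)}
\le2d^2\Bigl(\gamma\,\frac{m^2}{h^2}\Bigl(\frac z6\Bigr)^6e^{6-\lambda z}\Bigr)^m.
\]
Now $(2d^2)^{1/m}\to1$ uniformly for $m>\sqrt d$, and
$(z/6)^6e^{6-\lambda z}\to\chi(z)$ uniformly for $z\ge0$. This proves (2).
\end{proof}

\subsection{The weight of all components}

We define the \emph{type} $(j,n,D)$ of a curve counted by $S_h$ as follows. The
number $j$ is the number of conics among its components. The pair $(n,D)$ is the
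lexicographically largest pair (excess, degree) among its components of excess
at least $2$; if there are none, $(n,D)=(0,0)$. Note that $j+n\le h$. Let
$b(j,n,D)$ be the sum of the terms of \eqref{eq:expansion} of this type. The
number of types is at most $(h+2)^3=e^{o(h)}$.

\begin{lemma}
\label{lem:types}
Suppose given a type $(j,n,D)$ for each pair $(d,h)$ in our sequence, with
$j/h\to\alpha$ and $n/h\to\beta$. Then
\[
\limsup\ \tau^{-1}b(j,n,D)^{1/h}\le\Psi(\alpha,\beta).
\]
If in addition $\xi>0$, $\beta>0$ and $\Lambda D/n\to z\in[0,\infty]$, then the
right-hand side may be replaced by $\chi(z)^\beta\,\Psi(\alpha,\beta)$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and put
\[
G(x):=\sum_{m=2}^n\ \sum_{D'=2}^{m+1}T(D',m)\,x^m,\qquad
v:=(1+\epsilon)\max\Bigl\{\epsilon\tau,\ (1+\epsilon)\gamma\,\frac{n^2}{h^2}\Bigr\}.
\]
By Lemma~\ref{lem:component},
\[
G(1/v)\le\sum_{m\ge2}2dm\,(Y/v)^m+\sum_{m>\sqrt d}m\,(1+\epsilon)^{-m}.
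\]
The second sum tends to $0$. Since $v\ge\epsilon\tau$ and $Y/\tau\to0$, the
first is $O(dY^2/\tau^2)$. Now $\tau^2\ge\sigma\tau$, so by \eqref{eq:tau},
\[
dY^2/\tau^2=O\bigl(h\,d^{-1/3}(\log d)^4\bigr).
\]
Thus $G(1/v)=o(h)$. As $e^{G(x)}$ has non-negative coefficients, it follows that
its coefficient of $x^k$ is at most $v^ke^{o(h)}$, uniformly in $k$.

In \eqref{eq:expansion} we have $d!/(d-M)!\le d^M$. So each term is at most
\[
\prod_{D',m}T(D',m)^{k_{D',m}}/k_{D',m}!.
\]
The conics contribute $(d^2/30)^j/j!\le(\sigma h/j)^j$. The other components
have total excess $h-j$, and the sum of their contributions is at most the
coefficient of $x^{h-j}$ in $e^{G(x)}$. Hence
\[
b(j,n,D)\le(\sigma h/j)^j\,v^{h-j}\,e^{o(h)}.
\]
Take $h$-th roots and divide by $\tau$. The factor $(\sigma h/\tau j)^{j/h}$
tends to $(\bar\sigma/\alpha)^\alpha$ if $\alpha>0$, and has upper limit at most
$1$ if $\alpha=0$. The factor $(v/\tau)^{1-j/h}$ tends to
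\[
\bigl((1+\epsilon)\max\{\epsilon,\,(1+\epsilon)\bar\gamma\beta^2\}\bigr)^{1-\alpha}.
\]
Letting $\epsilon\to0$ gives the first assertion.

For the second, we split off one component of excess $n$ and degree $D$ before
summing over the others. This gives
\[
b(j,n,D)\le(\sigma h/j)^j\,T(D,n)\,v^{h-j-n}\,e^{o(h)}.
\]
Since $\xi>0$ and $\beta>0$, eventually $n>\sqrt d$. So
Lemma~\ref{lem:component},~(2), which holds for every $\epsilon$, shows that
$\limsup\tau^{-1}T(D,n)^{1/n}\le\bar\gamma\beta^2\chi(z)$. We conclude as before.
\end{proof}

\begin{lemma}
\label{lem:attained}
$\liminf\ \tau^{-1}b_h^{1/h}\ge\Psi_{\max}$.
\end{lemma}

\begin{proof}
Let $\beta=\beta(\xi)$, and put
\[
m=\lceil\beta h\rceil,\qquad j=h-m,\qquad D=\lfloor6m/\Lambda\rfloor.
\]
We keep only the term of \eqref{eq:expansion} with $j$ conics and, if $\beta>0$,
one component of degree $D$ and excess $m$. For this term $M=2j+D\le2h$.

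If $j>0$, then $\beta<1$, so $\xi<\infty$ and $j=o(d)$. Also $D=O(d/\log d)$.
Hence $M=o(d)$. So the term does occur, and
$d!/(d-M)!\ge(d-M)^M=d^Me^{-o(h)}$. By Stirling's formula,
\begin{equation}
\label{eq:oneterm}
b_h\ge e^{-o(h)}\,(\sigma h/j)^j\,T(D,m),
\end{equation}
where the factor $T(D,m)$ is omitted if $\beta=0$.

Suppose $\beta>0$. Then $\xi>0$, so $\Lambda=\log(h^2/d)$ and $D\sim6m/\Lambda$.
The genus $g=m+1-D$ satisfies $g\sim m$, $g/D\to\infty$ and $g/D^2\to0$. With
$X=c_0D^6/m^4$, Proposition~\ref{prop:lower} therefore gives
\[
T(D,m)\ge d^DX^{m+1-D}e^{-o(h)}\ge X^m(d/X)^De^{-o(h)}.
\]
By \eqref{eq:X} we have $X\sim e^6\beta^2\gamma$. In particular
$\log(X/d)=\Lambda+O(\log\log d)$, and so $(d/X)^D=e^{-6m+o(h)}$. Thus
$T(D,m)\ge(\beta^2\gamma)^me^{-o(h)}$.

In either case, \eqref{eq:oneterm} now gives
$\liminf\tau^{-1}b_h^{1/h}\ge\Psi(1-\beta,\beta)$. This equals $\Psi_{\max}$ by
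Lemma~\ref{lem:optimization}.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:growth} and \ref{thm:typical}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
For each $(d,h)$, choose a type with $b(j,n,D)$ maximal, so that
$b_h\le e^{o(h)}b(j,n,D)$. Pass to a subsequence along which
$\tau^{-1}b_h^{1/h}$ tends to its upper limit and both $j/h$ and $n/h$ converge.
Lemma~\ref{lem:types} shows that this upper limit is at most $\Psi_{\max}$.
Together with Lemma~\ref{lem:attained}, this gives
$b_h^{1/h}\sim\Psi_{\max}\tau$. The theorem follows on inserting the value of
$\Psi_{\max}$ from Lemma~\ref{lem:optimization}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Fix $\epsilon>0$. Call a type \emph{good} if $|j/h-(1-\beta)|<\epsilon$ and, in
case $\xi>\kappa$, also
\[
n>0,\qquad|n/h-\beta|<\epsilon,\qquad|\Lambda D/n-6|<\epsilon.
\]
Let $b_h'$ be the sum of $b(j,n,D)$ over the types which are not good. We claim
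that
\[
\limsup\ \tau^{-1}(b'_h)^{1/h}<\Psi_{\max}.
\]
As above, we may replace $b'_h$ by its largest term, and pass to a subsequence
which realizes the upper limit and along which $(j/h,n/h)$ converges. If the
limit is not $(1-\beta,\beta)$, the claim follows from the first part of
Lemma~\ref{lem:types}, because $\Psi$ has a unique maximum. If it is
$(1-\beta,\beta)$, then the types can fail to be good only because $\xi>\kappa$
and $|\Lambda D/n-6|\ge\epsilon$. Along a further subsequence,
$\Lambda D/n\to z\ne6$. The claim now follows from the second part of
Lemma~\ref{lem:types}, as $\chi(z)<1$.

By Lemma~\ref{lem:attained} and $h\to\infty$, the claim gives $b'_h/b_h\to0$.
So the type of a random curve is good with probability tending to $1$. Since
$\epsilon$ was arbitrary, and a component of excess $n$ and degree
$D=O(n/\log d)$ has genus $n+1-D\sim n$, the theorem follows.
\end{proof}

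\section{Remarks on log-concavity}
\label{sec:remarks}

\begin{remark}
Log-concavity in algebraic geometry usually comes from the
Khovanskii--Teissier inequalities: for nef classes $A,B$ on an irreducible
projective variety of dimension $n$, the numbers $A^iB^{n-i}$ form a log-concave
sequence. See \cite{Huh}, which also proves a converse. Theorem~\ref{thm:main}
shows that for large $d$, no positive multiple of the sequence of Severi degrees
is of this form.
\end{remark}

\begin{remark}
The obvious normalizations do not restore log-concavity. The inequality
\eqref{eq:seconddifference} concerns the numbers $S_h/(2d+h)!$ which appear in
the exponential generating function, so these are not log-concave either. By
Stirling's formula, the same argument applies after a further division by
$(h!)^\theta$, for any fixed $\theta<2$.
\end{remark}

\begin{remark}
We have not computed an explicit degree in which log-concavity fails. The
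failure is caused by reducible curves, and our results do not decide whether the
irreducible counts $N_{d,g}$ are log-concave in $g$. Nor do they decide whether
the Severi degrees are unimodal, or bear directly on the conjectures of
\cite{SXY}, which concern different invariants.
\end{remark}

\appendix
\section{Elementary tools}

We record here three standard facts used in \S\S\ref{sec:upper}--\ref{sec:lower}.

\begin{lemma}
\label{lem:sum}
For $x>0$ we have $\sum_{w\ge1}w^2e^{-xw}\le2/x^3$.
\end{lemma}

\begin{proof}
With $u=x/2$, the sum is $\cosh u/(4\sinh^3u)$. So the claim is Lazarevi\'c's
inequality $u^3\cosh u\le\sinh^3u$. Writing $\sinh^3u=(\sinh3u-3\sinh u)/4$ and
comparing coefficients of $u^{2k+3}$, it suffices to show that
\[
(2k+1)(2k+2)(2k+3)\le(3^{2k+3}-3)/4\qquad(k\ge0).
\]
Equality holds for $k=0,1$. From then on, increasing $k$ by one multiplies the
left-hand side by at most $7/2$ and the right-hand side by at least $9$.
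\end{proof}

\begin{lemma}[Harris' inequality \cite{Ha}]
\label{lem:harris}
Consider countably many independent real random variables. Call an event
depending on them \emph{decreasing} if it remains true whenever the values of
the variables are lowered. Then $\Prob(\bigcap_kB_k)\ge\prod_k\Prob(B_k)$ for
any finite collection of decreasing events $B_k$.
\end{lemma}

\begin{lemma}
\label{lem:tails}
Let $0<\eta<1$, and let $g$ be a positive integer.
\begin{enumerate}
\item If $N$ is a Poisson variable of mean $(1+\eta)g$, then
\[
\Prob(N<g)\le e^{-(\eta-\log(1+\eta))g}.
\]
\item If $A_1,\ldots,A_g$ are independent and non-negative, with
$\EE A_i\ge3-\eta/2$ and $\EE A_i^2\le14$, then
\[
\Prob\Bigl(\sum A_i<(3-\eta)g\Bigr)\le e^{-\eta^2g/112}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the probability is at most $\EE(1+\eta)^{g-N}=(1+\eta)^ge^{-\eta g}$.
For (2), let $x>0$. From $e^{-u}\le1-u+u^2/2$ for $u\ge0$ we get
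\[
\EE e^{-xA_i}\le\exp\bigl(-x(3-\eta/2)+7x^2\bigr).
\]
By Markov's inequality, the probability is at most
$\exp\bigl(g(-x\eta/2+7x^2)\bigr)$. Now take $x=\eta/28$.
\end{proof}

\end{document}
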